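# A Short Proof of the Heidari–Pradhan Conditions for Correlated Sources over Multiple-Access Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heidari and Pradhan gave single-letter sufficient conditions for sending three correlated sources over a multiple-access channel (MAC), using affine maps for the additive common part of the sources. Their error analysis is written out for a special case. We give a short proof of the general case. One lemma on pairs of codewords and one use of Markov's inequality cover all seven families of conditions, and no typical sets are needed. We also settle the case of equality. The conditions were stated with non-strict inequalities, and an example shows that this literal form is false. We prove that $n$ source letters can be sent in $n$ channel uses when the nontrivial inequalities are strict. Under the non-strict inequalities, $n+m_n$ uses suffice whenever $m_n/\sqrt n\to\infty$, and this order of overhead is best possible.

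## I. Introduction

Separated transmitters can coordinate their channel inputs through what their observations have in common. Cover, El Gamal and Salehi (CES) [1] used this idea for a two-user MAC. Both users map the Gács–Körner–Witsenhausen common part [2], [3] of their sources to the same codeword, and each superimposes a private codeword on it.

Three sources can be tied together in a further way: functions of the individual sources may sum to zero in a finite field. A shared linear map preserves such a relation, as in the scheme of Körner and Marton [4]. Heidari and Pradhan [5], following their work with Shirani [6], combined such a map with three levels of superposition. Their general coding theorem [5, Theorem 1] is the subject of this paper. We do not treat the examples or the feedback results of [5].

The analysis in [5, Appendix A] assumes that the univariate common parts are trivial and that the additive common part is the whole source. It counts typical sequences in five cases, and simplifies the resulting conditions by entropy calculations. The general case is left to an adaptation of that argument.

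We keep the random code of [5] and change the decoder and the analysis. Our main observation is that the affine map acts as one more layer of superposition, whose cloud center is a coset. For any two source sequences, the two codewords share a part $D$ and are conditionally independent given it. The sequences themselves share a corresponding part $A$. A single computation then yields
$$H(S|A)<I(X;Y|A,D),$$
and the inequalities of [5] are the instances of this condition.

**Prior works on the proof technique:** Ahlswede and Han [7] gave a simpler proof of the two-user CES theorem. Closest to our method is the one-shot proof of that theorem by Yassaee, Aref and Gohari [8, Sec. V], in which the total likelihood of the competitors is replaced by its conditional mean. We use the same step. Truncating a conditional error bound at one is standard [9], [10], and error exponents for two correlated sources appear in [11]. Sorting competitors by their linear dependencies is done in [5] and, for nested linear codes, by Lim et al. [12]. The extra channel uses in Appendix B act like Slepian–Wolf bin indices [13]. Our contributions are the common treatment of the affine and unstructured layers in Lemma 1, and the analysis of the case of equality.

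**Notations:** All alphabets are finite and logarithms are binary. We write $S,T,V,X$ for the triples $(S_1,S_2,S_3)$, and so on, and $W_{\mathcal B}$ for $(W_b)_{b\in\mathcal B}$. Bold letters denote sequences of length $n$. A sequence of triples over $\mathbb F_q$ is viewed as a $3\times n$ matrix. The letter $P$ denotes the single-letter law and its marginals and conditionals. With bold arguments it denotes their $n$-fold products.

Section II sets up the problem and recalls the conditions. Section III states the results and describes the code. Section IV concludes, and the appendices contain the complete error analysis.

## II. Correlated Sources over MAC: Preliminaries

### A. Problem Formulation

The source emits independent copies of $S\sim P_S$. We let $\mathcal S$ be the support of $P_S$, and $\mathcal S_i$ the support of $S_i$. The channel $P_{Y|X}$ is memoryless and has no feedback.

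**Definition 1.** An $(n,N)$ *scheme* has encoders $\mathcal S_i^n\to\mathcal X_i^N$, $i=1,2,3$, and a decoder $\mathcal Y^N\to\mathcal S^n$. It errs if the decoder's output differs from $\mathbf S$. The source is *transmissible* if there are $(n,n)$ schemes whose error probability tends to zero as $n\to\infty$.

### B. Univariate and Additive Common Parts

**Definition 2.** For $b\in\{12,13,23,123\}$, the *univariate common part* $W_b$ is a variable of maximal entropy among those that are a function of $S_i$ for each $i\in b$.

The variable $W_{123}$ is a function of each $W_{ij}$. Otherwise $(W_{ij},W_{123})$ would be a common function of $S_i$ and $S_j$ with larger entropy than $W_{ij}$.

**Definition 3.** Let $\Pi=\{v\in\mathbb F_q^3: v_1+v_2+v_3=0\}$. An *additive common part* is a triple $T$ with values in $\Pi$ such that each $T_i$ is a function of $S_i$.

In [5], $T$ is also required to have maximal entropy. We do not need this.

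### C. The Heidari–Pradhan Conditions

Let $U=(U_{123},U_{12},U_{13},U_{23})$ be auxiliary variables, and identify the indices $ij$ and $ji$. Let $\mathscr P$ be the set of laws $P_S\,P_{VUX|S}\,P_{Y|X}$ with
$$
P_{VUX|S}=P_V\,P_{U_{123}}\prod_{b\in\{12,13,23\}}P_{U_b|W_bU_{123}}\ \prod_{i=1}^3P_{X_i|S_iU_{123}U_{ij}U_{ik}V_i},\tag{1}
$$
where $P_V$ is uniform on $\Pi$ and $\{i,j,k\}=\{1,2,3\}$.

The conditions of [5, Theorem 1] are as follows. They are imposed for all distinct $i,j,k$, all $\mathcal B\subseteq\{12,13,23\}$, and all forms $\phi(v)=\alpha v_1+\beta v_2$ with $\alpha,\beta\in\mathbb F_q$:
$$
\begin{aligned}
H(S_i|S_j,S_k)&\le I(X_i;Y|S_j,S_k,U,V,X_j,X_k),&&\text{(2a)}\\
H(S_i,S_j|S_k,W_{\mathcal B})&\le I(X_i,X_j;Y|S_k,W_{\mathcal B},U_{123},U_{ik},U_{jk},U_{\mathcal B},V_k,X_k),&&\text{(2b)}\\
H(S_i,S_j|S_k,W_{\mathcal B},T)&\le I(X_i,X_j;Y|S_k,W_{\mathcal B},T,U_{123},U_{ik},U_{jk},U_{\mathcal B},V,X_k),&&\text{(2c)}\\
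H(S|W_{123},W_{\mathcal B},T)&\le I(X;Y|W_{123},W_{\mathcal B},T,U_{123},U_{\mathcal B},V),&&\text{(2d)}\\
H(S|T)&\le I(X;Y|T,V),&&\text{(2e)}\\
H(S|\phi(T))&\le I(X;Y|\phi(T),\phi(V)),&&\text{(2f)}\\
H(S|W_{123},W_{\mathcal B},\phi(T))&\le I(X;Y|W_{123},W_{\mathcal B},\phi(T),U_{123},U_{\mathcal B},\phi(V)).&&\text{(2g)}
\end{aligned}
$$

## III. Correlated Sources over MAC: Main Results

### A. The Case of Equality

The CES conditions in [1] are strict, whereas those in (2) are not. The difference matters already for one active user, because of the familiar $\sqrt n$ fluctuations at capacity [10].

**Example 1.** Let $S_1$ be a uniform bit, and let $S_2,S_3$ be constant. Then all common parts are constant. The input $X_1$ has four values. The channel outputs $X_1$ with probability $1/2$ and an erasure otherwise, regardless of $X_2,X_3$. Take $U,X_2,X_3$ constant, and take $X_1$ uniform and independent of $(S,V)$. Every inequality in (2) then reads $1\le1$ or $0\le0$.

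**Proposition 1.** *In Example 1, if $0\le m_n=O(\sqrt n)$, the error probability of $(n,n+m_n)$ schemes is bounded away from zero for large $n$. In particular, the source satisfies (2) but is not transmissible.*

*Proof.* Condition on the set of unerased positions, which is independent of the source, and let $K$ be its size. The decoder can then produce at most $4^K$ of the $2^n$ equally likely source sequences. So if $2K<n$, it errs with probability at least $1/2$. Since $K$ is binomial with parameters $(n+m_n,1/2)$, the central limit theorem gives $\liminf_n\Pr\{2K<n\}>0$. ∎

### B. Sufficient Condition

The first part of the next theorem is [5, Theorem 1] with the usual strict reading. The second part covers its hypothesis exactly as printed, with the least order of overhead that Proposition 1 allows.

**Theorem 1.** *Suppose that some $P\in\mathscr P$ satisfies (2).*

1. *If every inequality in (2) with a positive left-hand side is strict, then the source is transmissible.*
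2. *Without any strictness assumption, for all integers $m_n$ with $m_n/\sqrt n\to\infty$, there are $(n,n+m_n)$ schemes whose error probability tends to zero.*

**Remark 1.** Part 1 permits inequalities of the form $0\le0$. These occur in basic applications, for instance in (2c)–(2e) when $T=S$ and $X=V$.

**Remark 2.** Apply part 2 to the first $n-\lceil n^{2/3}\rceil$ source letters and guess the rest. This shows that the non-strict conditions suffice with exactly $n$ channel uses if only the expected fraction of wrong letters is required to vanish.

*Proof (the coding scheme).* Put $W_i=S_i$ and $U_i=X_i$ for $i=1,2,3$. There are now seven *layers*
$$\nu=123,\ 12,\ 13,\ 23,\ 1,\ 2,\ 3,$$
which we regard as subsets of $\{1,2,3\}$. Whenever $\mu\supseteq\nu$, the variable $W_\mu$ is a function of $W_\nu$.

Let $C=(V,U,X)$, with $V$ always ranging over $\Pi$, and let $p_\nu(s,c)$ be the factor of (1) that generates $u_\nu$. Its inputs are among $w_\nu$, the $u_\mu$ with $\mu\supsetneq\nu$, and $v_i$ if $\nu=i$. Thus
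$$P(c|s)=q^{-2}\prod_\nu p_\nu(s,c).$$

**Codebook Generation:** Draw a uniform matrix $\mathbf G\in\mathbb F_q^{n\times n}$. Independently, draw a $3\times n$ matrix $\mathbf B$ whose columns are independent and uniform on $\Pi$. Set
$$\mathbf V(\mathbf s)=\mathbf t\,\mathbf G+\mathbf B .$$
Row $i$ of this matrix depends on $\mathbf s$ only through $\mathbf s_i$.

Next go through the layers in the order listed. For each sequence $\mathbf w_\nu$, draw one word $\mathbf U_\nu(\mathbf w_\nu)$ letter by letter from $p_\nu$, using fresh randomness. The other inputs of $p_\nu$ are the words $\mathbf U_\mu(\mathbf w_\mu)$ for $\mu\supsetneq\nu$, and row $i$ of $\mathbf V$ if $\nu=i$. They have already been drawn, and $\mathbf w_\nu$ determines which ones to use.

Each $\mathbf s\in\mathcal S^n$ thus selects a codeword $\mathbf C(\mathbf s)$, whose law is $P(\cdot|\mathbf s)$.

**Encoding:** User $i$ sends $\mathbf X_i(\mathbf s_i)$. Averaged over the codebook, $(\mathbf S,\mathbf C(\mathbf S),\mathbf Y)$ consists of $n$ independent copies of $(S,C,Y)\sim P$.

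**Decoding:** On receiving $\mathbf y$, the decoder outputs a sequence $\mathbf s'\in\mathcal S^n$ that maximizes the *score* $P(\mathbf s')\,P(\mathbf y|\mathbf X(\mathbf s'))$.

Appendix A analyzes this scheme and proves part 1. Appendix B deduces part 2. ∎

## IV. Conclusion

The seven families of conditions in (2) are instances of one inequality, indexed by what two source sequences can share. The affine map needs no separate error analysis once its shared part is described as a coset. The resulting bound proves the coding theorem for arbitrary univariate and additive common parts. It also shows that equality in the conditions can be handled with any overhead of order larger than $\sqrt n$.

## Appendix A: Proof of Theorem 1, Part 1

The *pattern* of two distinct sequences $\mathbf s,\mathbf s'\in\mathcal S^n$ is $\pi=(\mathcal K,\Lambda)$, where
$$\mathcal K=\{\nu:\mathbf w_\nu=\mathbf w'_\nu\},\qquad \Lambda=\text{the column space of }\mathbf t'-\mathbf t .$$
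Here $\Lambda$ is a subspace of $\Pi$, so the number of patterns is bounded independently of $n$. We consider only patterns that occur for some pair of sequences. They have two immediate properties.

- **(P1)** If $\nu\in\mathcal K$ and $\mu\supseteq\nu$, then $\mu\in\mathcal K$.
- **(P2)** If $i\in\mathcal K$, then $v_i=0$ for all $v\in\Lambda$. Hence the coset $V+\Lambda$ determines $V_i$.

For a given pattern, define the single-letter variables
$$A=(W_{\mathcal K},\,T+\Lambda),\qquad D=(U_{\mathcal K},\,V+\Lambda).$$
They are functions of $S$ and of $C$, respectively. We write $\mathbf a,\mathbf a',\mathbf d,\mathbf d'$ for their letterwise values on $\mathbf s,\mathbf s',\mathbf c,\mathbf c'$. If $\mathbf s,\mathbf s'$ have this pattern, then $\mathbf a=\mathbf a'$.

**Lemma 1.** *For each pattern, $D$ and $S$ are conditionally independent given $A$. If $\mathbf s,\mathbf s'$ have this pattern, then the law of $\mathbf C(\mathbf s')$ given $\mathbf C(\mathbf s)=\mathbf c$ is $P(\cdot|\mathbf s',\mathbf d)$.*

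*Proof.* Split the single-letter law as
$$
P(c|s)=\Big[q^{-2}|\Lambda|\prod_{\nu\in\mathcal K}p_\nu(s,c)\Big]\cdot\Big[|\Lambda|^{-1}\prod_{\nu\notin\mathcal K}p_\nu(s,c)\Big].\tag{3}
$$
By (P1) and (P2), the first bracket depends only on $(a,d)$. The second sums to one over all $c$ with a given $d$: sum out the $u_\nu$ with $\nu\notin\mathcal K$ in reverse order, and then sum $v$ over its coset. So the first bracket is $P(d|s)=P(d|a)$, which proves the first claim, and the second bracket is $P(c|s,d)$.

The uniform shift $\mathbf B$ makes $\mathbf V(\mathbf s)$ independent of $\mathbf G$. The columns of
$$\mathbf V(\mathbf s')-\mathbf V(\mathbf s)=(\mathbf t'-\mathbf t)\,\mathbf G$$
are independent and uniform on $\Lambda$, since a linear map sends a uniform vector to a uniform element of its image. In each layer of $\mathcal K$, the two sequences select the same word. In every other layer, they select words drawn with independent randomness. Therefore
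$$
\Pr\{\mathbf C(\mathbf s)=\mathbf c,\ \mathbf C(\mathbf s')=\mathbf c'\}=P(\mathbf c|\mathbf s)\cdot\mathbf 1\{\mathbf d'=\mathbf d\}\,|\Lambda|^{-n}\prod_{\nu\notin\mathcal K}\prod_{l=1}^np_\nu(s'_l,c'_l).
$$
By (3), the factor after $P(\mathbf c|\mathbf s)$ is $P(\mathbf c'|\mathbf s',\mathbf d)$. ∎

**Lemma 2.** *For each pattern, $H(S|A)>0$, and $H(S|A)\le I(X;Y|A,D)$ is one of the inequalities in (2).*

*Proof.* A pair with this pattern has $s_l\ne s'_l$ and $a_l=a'_l$ at some position $l$. Both letters have positive probability, so $H(S|A)>0$.

Since $\mathbf s\neq\mathbf s'$, the set $\mathcal K$ contains at most two of the layers $1,2,3$. Every nonzero subspace of the plane $\Pi$ is the kernel in $\Pi$ of a form $\phi$, with $\phi=0$ giving $\Pi$ itself. Put $\mathcal B=\mathcal K\cap\{12,13,23\}$. Then (P1) and (P2) leave only the following possibilities.

| $\mathcal K$ | $\Lambda$ | $V+\Lambda$ is equivalent to | Inequality |
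|---|---|---|---|
| all layers except $i$ | $\{0\}$ | $V$ | (2a) |
| $\{k,ik,jk,123\}\cup\mathcal B$ | $\{v\in\Pi:v_k=0\}$ | $V_k$ | (2b) |
| $\{k,ik,jk,123\}\cup\mathcal B$ | $\{0\}$ | $V$ | (2c) |
| $\{123\}\cup\mathcal B$ | $\{0\}$ | $V$ | (2d) |
| $\emptyset$ | $\{0\}$ | $V$ | (2e) |
| $\emptyset$ | $\ker\phi$ | $\phi(V)$ | (2f) |
| $\{123\}\cup\mathcal B$ | $\ker\phi$ | $\phi(V)$ | (2g) |

The third column applies equally to $T+\Lambda$. Substituting $A$ and $D$, and omitting variables that the conditioning already determines, gives the inequality in the last column. ∎

**Error Analysis:** Condition on $(\mathbf S,\mathbf C(\mathbf S),\mathbf Y)=(\mathbf s,\mathbf c,\mathbf y)$. The source is independent of the codebook, and the channel sees the codebook only through $\mathbf c$. So Lemma 1 still gives the law of each competing codeword.

Let $Z_\pi$ be the total score of the sequences $\mathbf s'$ that form pattern $\pi$ with $\mathbf s$. Its conditional mean is
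$$
\sum_{\mathbf s'\text{ of pattern }\pi}P(\mathbf s')P(\mathbf y|\mathbf s',\mathbf d)
\ \le\ P(\mathbf a)\sum_{\mathbf s':\,\mathbf a'=\mathbf a}P(\mathbf s'|\mathbf a,\mathbf d)\,P(\mathbf y|\mathbf s',\mathbf d)
\ =\ P(\mathbf a)\,P(\mathbf y|\mathbf a,\mathbf d).\tag{4}
$$
Here we enlarged the sum and used $P(\mathbf s')=P(\mathbf a)P(\mathbf s'|\mathbf a,\mathbf d)$, which follows from the first claim of Lemma 1.

An error requires $\sum_\pi Z_\pi\ge P(\mathbf s)P(\mathbf y|\mathbf x)$. Apply Markov's inequality and then remove the conditioning. The error probability, averaged over the codebook, satisfies
$$
\bar P_e\le\mathbb E\min\Big\{1,\sum_\pi R_\pi\Big\},\qquad
R_\pi=\frac{P(\mathbf Y|\mathbf A,\mathbf D)}{P(\mathbf S|\mathbf A)\,P(\mathbf Y|\mathbf X)}.\tag{5}
$$

Now $\log R_\pi$ is a sum of $n$ independent, identically distributed, bounded terms. Each has mean
$$H(S|A)+H(Y|X)-H(Y|A,D)=H(S|A)-I(X;Y|A,D).$$
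By Lemma 2 and the hypothesis of part 1, this mean is negative. The law of large numbers gives $R_\pi\to0$ in probability for each of the finitely many patterns, so $\bar P_e\to0$. For each $n$, some codebook has error probability at most $\bar P_e$. ∎

## Appendix B: Proof of Theorem 1, Part 2

Write $m=m_n$. Append to each word $\mathbf X_i(\mathbf s_i)$ a *tail* of $m$ letters, uniform on $\mathcal X_i$ and independent of everything else. Decode by the same rule, using all $n+m$ outputs. Let $Q$ be the law of $(X,Y)$ under independent uniform inputs.

Fix a pattern and put $\mathcal J=\mathcal K\cap\{1,2,3\}$. A competitor with this pattern has the transmitted tails for the users in $\mathcal J$, and independent tails for the others. Condition also on the last $m$ channel inputs and outputs. The mean in (4) is then multiplied by $\prod_{l>n}Q(y_l|x_{\mathcal J,l})$, and the true score by $\prod_{l>n}Q(y_l|x_l)$. Hence (5) holds with $R_\pi$ replaced by
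$$
R'_\pi=R_\pi\prod_{l=n+1}^{n+m}\frac{Q(Y_l|X_{\mathcal J,l})}{Q(Y_l|X_l)}.
$$
The logarithm of each new factor has mean $-\kappa$, where $\kappa=I_Q(X;Y|X_{\mathcal J})$.

We claim that $\kappa>0$. Otherwise, since $Q$ gives every input positive probability, the channel law would depend only on $x_{\mathcal J}$. But $X_{\mathcal J}$ is part of $D$, so $I(X;Y|A,D)$ would vanish, contradicting Lemma 2 and (2).

Lemma 2 and (2) also give $\mathbb E\log R_\pi\le0$. Thus $\log R'_\pi$ has mean at most $-\kappa m$ and variance $O(n+m)$. By Chebyshev's inequality,
$$\Pr\{\log R'_\pi>-\kappa m/2\}=O\big((n+m)/m^2\big)\to0 .$$
So every $R'_\pi$ tends to zero in probability, and the proof ends as in Appendix A. ∎
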